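\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\result}[2]{\par\medskip\noindent{\bf (#1)} {\it #2}\par\medskip}

\begin{document}

\title{f-symbols in Robertson-Walker space-times\\ with arbitrary scale factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all {\em f-symbols} of all Robertson-Walker space-times. In dimension
$n\geq3$ each one is a Killing-Yano tensor plus a multiple of the metric, unless the
space-time is flat, has constant scale factor, or is the spatially flat universe
with $a=t^{1/3}$. In the last case the f-symbols generate $(n-1)(n+2)/2$ irreducible
Killing tensors, but no additional supersymmetry. For $n\geq4$ the classification
extends to conformally flat perfect fluids. It also extends to arbitrary spatial
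sections when the scale factor is not linear in time.

~

Keywords: {\it f-symbols, irreducible Killing tensors, spinning particles, cosmology}

~

Pacs: 04.20.-q, 11.30.Pb, 98.80.Jk
\end{abstract}

\section{Introduction}\label{sec-intro}

A particle in a curved space-time can have constants of motion which do not come
from isometries. For a scalar particle they are described by Killing tensors, the
best known example being Carter's constant \cite{Carter}. For a spinning particle,
Gibbons, Rietdijk and van Holten \cite{GRH} showed that supercharges linear in the
momentum are governed by the equation
\begin{equation}\label{f}
D_\mu f_{\nu\lambda}+D_\nu f_{\mu\lambda}=0,
\end{equation}
whose solutions they called $f$-symbols. The metric is a solution, and the
antisymmetric solutions are the Killing-Yano tensors. We call an $f$-symbol
{\em proper} if it is not the sum of a Killing-Yano tensor and a constant multiple
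of the metric.

Few proper $f$-symbols are known. They were sought in generalized Taub-NUT spaces
in \cite{CV}. Eq.~(\ref{f}) is also a case of the generalized Killing equation of
Collinson and Howarth \cite{CH}, who studied its integrability and gave static
spherically symmetric examples; generalized Killing tensors of higher rank were
recently constructed in \cite{AKKM}. The Killing-Yano tensors of the
four-dimensional Robertson-Walker metrics are all known \cite{Hall,AEOV,HY}.
The work closest to ours is that of Popa and Tintareanu-Mircea \cite{PT}. For
$n=4$ and constant scale factor they found three proper $f$-symbols, all of which
generate reducible Killing tensors.

Our aim is to solve (\ref{f}) completely on Robertson-Walker space-times, for every
scale factor, spatial curvature and dimension $n$. In the case treated in \cite{PT}
there are seven independent proper solutions. For $n\geq3$ there is exactly one
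non-flat universe with varying scale factor which has proper solutions. For $n=4$
it is the spatially flat universe filled with a stiff fluid, and its $f$-symbols
generate nine irreducible Killing tensors. We show that no further examples occur
among the inhomogeneous conformally flat perfect fluids, and we decide which of the
Robertson-Walker solutions give supersymmetries. The static and constant curvature
cases overlap with \cite{CH,PT}, and are derived here to make the list complete.

The paper is arranged as follows. Sec.~\ref{sec-spin} recalls the facts we need
about spinning particles, and Sec.~\ref{sec-int} derives an integrability
condition. In Sec.~\ref{sec-grw} we study (\ref{f}) for arbitrary spatial sections,
and in Sec.~\ref{sec-rw} for sections of constant curvature. Sec.~\ref{sec-fluid}
treats conformally flat perfect fluids. The Killing tensors and supercharges are
found in Sec.~\ref{sec-susy}, and Sec.~\ref{sec-concl} contains the conclusions.

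\section{Spinning Particles and $f$-symbols}\label{sec-spin}

Manifolds are smooth and connected, and the metric $g=\ip{\cdot}{\cdot}$ has
signature $(-+\dots+)$. A spinning particle has coordinates $x^\mu$, covariant
momenta $\Pi_\mu$ and Grassmann variables $\psi^a$, with
$\{\psi^a,\psi^b\}=-i\eta^{ab}$. Its Hamiltonian is $H=\frac12\Pi^\mu\Pi_\mu$ and
its standard supercharge is $Q_0=\Pi_\mu\psi^\mu$. According to \cite{GRH},
\begin{equation}\label{Q}
Q_f=f^\mu{}_a\Pi_\mu\psi^a+\frac{i}{3!}\,c_{abc}\psi^a\psi^b\psi^c
\end{equation}
is conserved if and only if $f$ satisfies (\ref{f}) and the three-form $c$ satisfies
\begin{equation}\label{c}
D_\mu c_{abc}=-\left(R_{\mu\nu ab}f^\nu{}_c+R_{\mu\nu bc}f^\nu{}_a
+R_{\mu\nu ca}f^\nu{}_b\right).
\end{equation}
It is also shown there that (\ref{c}) can be solved when $f$ is the metric or a
Killing-Yano tensor. Its solvability does not depend on the sign convention for
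the curvature.

We write $f(X,Y)=X^\mu Y^\nu f_{\mu\nu}=\ip{fX}{Y}$. Then (\ref{f}) says that $fv$
is parallel along every geodesic with velocity $v$. Two $f$-symbols therefore
generate a Killing tensor
\begin{equation}\label{K}
K(v,v)=\ip{f_1v}{f_2v}.
\end{equation}
When both supercharges exist, $K$ is the $\psi$-independent term of
$i\{Q_{f_1},Q_{f_2}\}$. A Killing tensor is {\em reducible} if it is a constant
linear combination of $g$ and of symmetrized products of Killing vectors.

Taking $f_2=g$ shows that the symmetric part $S$ of an $f$-symbol is a Killing
tensor. The $f$-symbol is proper when $S$ is not a constant multiple of $g$.
A Killing tensor which vanishes on an open set vanishes everywhere, because at each
point of a convex neighbourhood meeting that set it vanishes on an open set of
directions. Hence a proper $f$-symbol is proper on every open subset.

\section{An Integrability Condition for $f$-symbols}\label{sec-int}

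We use the standard prolongation of a Killing type equation (see \cite{CH,HY,SZ}).
Our conventions are $R(X,Y)=D^2_{X,Y}-D^2_{Y,X}$ and
$(X\wedge Y)Z=\ip YZX-\ip XZY$. By (\ref{f}), the tensor $N(X,Y)=(D_Xf)Y$ is
antisymmetric. Fix $X,Y$ at a point and put
$$
R=R(X,Y),\qquad R_X=(D_XR)(X,Y),\qquad R_Y=(D_YR)(X,Y).
$$
Since $(D^2_{X,Y}f)Y=0$ and $(D^2_{Y,X}f)X=0$, the Ricci identity for $f$ gives
$$
(D_YN)(X,Y)=-[R,f]Y,\qquad (D_XN)(X,Y)=-[R,f]X .
$$
Differentiating the first relation along $X$ and the second along $Y$, we get
\begin{align*}
(D^2_{X,Y}N)(X,Y)&=-[R_X,f]Y-RN(X,Y)+N(X,RY),\\
(D^2_{Y,X}N)(X,Y)&=-[R_Y,f]X+RN(X,Y)-N(RX,Y).
\end{align*}
By the Ricci identity for $N$, their difference is $RN(X,Y)-N(RX,Y)-N(X,RY)$. Hence
$$
3RN(X,Y)-2N(RX,Y)-2N(X,RY)=[R_Y,f]X-[R_X,f]Y .
$$
In every application below, $R$ maps the plane spanned by $X,Y$ into itself with
zero trace. Then $N(RX,Y)+N(X,RY)=0$, and the condition becomes
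\begin{equation}\label{int}
3RN(X,Y)=[R_Y,f]X-[R_X,f]Y .
\end{equation}
The general identity is polynomial in $X,Y$, so complex vectors are allowed. We
shall often use $\ip{N(X,Y)}{Y}=(D_XS)(Y,Y)$.

Suppose that the curvature is a constant $\kappa\neq0$, in any signature and any
dimension at least two. Then $R=\kappa X\wedge Y$, and (\ref{int}) makes $N(X,Y)$
orthogonal to $X$ and $Y$. So $DS=0$. It follows that $S$ commutes with every
$X\wedge Y$ and is a constant multiple of $g$. Thus {\em a space of non-zero
constant curvature has no proper $f$-symbols}.

In flat space $\pa_\lambda\pa_\rho f_{\mu\nu}$ is symmetric in $\lambda\rho$ and
antisymmetric in $\rho\mu$, so it vanishes. The general solution is
\begin{equation}\label{flat}
f_{\mu\nu}=C_{\mu\nu}+x^\lambda C_{\lambda\mu\nu},\qquad
C_{\lambda\mu\nu}=-C_{\mu\lambda\nu},
\end{equation}
with $n^2(n+1)/2$ arbitrary constants.

\section{$f$-symbols in generalized Robertson-Walker space-times}\label{sec-grw}

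Let $I$ be an open interval and $(\Sigma,\gamma)$ any Riemannian manifold of
dimension $n-1\geq2$. On $I\times\Sigma$ we take
\begin{equation}\label{metric}
g=-dt^2+a^2(t)\,\gamma,\qquad a>0 .
\end{equation}
We freely shift or reflect $t$, and absorb constant factors of $a$ in $\gamma$.
The connection and scalar product of $\gamma$ are denoted by $\na$ and a centred
dot, and $h=\dot a/a$.

\subsection*{Reduction to $\Sigma$}

Let $(V^0,V)$ stand for the vector $V^0\pa_t+a^{-1}V$, with $V$ tangent to
$\Sigma$. Write the velocity of a geodesic as $v=(E/a,p/a)$, and choose the
parameter $\tau$ with $dt/d\tau=aE$ and $dx/d\tau=p$. Parallel transport reads
\begin{equation}\label{par}
\frac{dV^0}{d\tau}=-\dot a\,p\cdot V,\qquad \frac{\na V}{d\tau}=-\dot a\,V^0p .
\end{equation}
Applied to $v$, this gives $\na p/d\tau=0$ and $dE/d\tau=\dot a(E^2-p^2)$.

Any tensor $f$ can be written as $fv=(\alpha E+\beta\cdot p,\;EU+Fp)$. Here
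$\alpha$ is a function, $\beta,U$ are vector fields and $F$ is an endomorphism
field on $\Sigma$, all depending on $t$. We insert $fv$ in (\ref{par}) and collect
powers of $E$:
\begin{align*}
E^2:&\quad \pa_t(a\alpha)=0, && \pa_t(aU)=0,\\
E^1:&\quad a\dot\beta+\na\alpha+\dot aU=0, && a\dot Fp+\na_pU+\dot a\alpha p=0,\\
E^0:&\quad p\cdot\na_p\beta+\dot a\,p\cdot(F-\alpha)p=0,
 && (\na_pF)p-\dot a\,p^2U+\dot a(\beta\cdot p)p=0 .
\end{align*}
Choose a function $s(t)$ with $\dot s=a^{-2}$, and put
\begin{equation}\label{w}
w=\frac1a-\dot as,\qquad\mbox{so that}\qquad \dot w=-\frac{2\dot a}{a^2}-\ddot as .
\end{equation}
The first two rows integrate to
\begin{equation}\label{data}
\alpha=\frac Aa,\quad U=\frac ua,\quad \beta=b-s\na A+\frac ua,\quad
Fp=\Phi p-s\na_pu+\frac Aa\,p,
\end{equation}
where $A,u,b,\Phi$ do not depend on $t$. The last row becomes
\begin{gather}
p\cdot\na_pb-s\,\na^2_{p,p}A+\dot a\;p\cdot\Phi p+w\;p\cdot\na_pu=0,\label{E1}\\
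(\na_p\Phi)p-s\,\na^2_{p,p}u+(\dot a\,b\cdot p+w\,\na_pA)\,p
=h\left(p^2u-(u\cdot p)p\right).\label{E2}
\end{gather}
These equations, for all $t$ and $p$, are equivalent to (\ref{f}). The scalar
product of (\ref{E2}) with $p$ is
\begin{equation}\label{E3}
p\cdot(\na_p\Phi)p-s\;p\cdot\na^2_{p,p}u+p^2(\dot a\,b\cdot p+w\,\na_pA)=0 .
\end{equation}
From (\ref{data}) we also have
$$
S(v,v)=A\ip vv+a^{-1}\left[\,p\cdot\Phi p-s\,p\cdot\na_pu-E\,(b-s\na A)\cdot p\,\right].
$$
So $f$ fails to be proper exactly when
\begin{equation}\label{triv}
\na A=0,\qquad b=0,\qquad \Phi\mbox{ and }\na u\mbox{ are antisymmetric}.
\end{equation}

\subsection*{Non-linear scale factors}

Assume that $\ddot a$ does not vanish identically.

Suppose first that $u\neq0$ at some point. Take $p\neq0$ orthogonal to $u$ there.
The scalar product of (\ref{E2}) with $u$ gives $h=c_0+c_1s$ on $I$, with constants
$c_0,c_1$. Then $\ddot a/a=h^2+c_1a^{-2}$ has zero derivative, so
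$\ddot a=\Lambda a$ with a constant $\Lambda\neq0$.

We claim that $1,s,\dot a,w$ are then linearly independent. Let
$k_0+k_1s+k_2\dot a+k_3w=0$. Differentiate, multiply by $a^2$, differentiate again
and divide by $3\Lambda a$. Using (\ref{w}), we obtain
$$
a\dot a\,(k_2-k_3s)=k_3 .
$$
If $k_3\neq0$, then $s+1/(a\dot a)$ is constant. Its derivative is
$-\ddot a/(a\dot a^2)$, a contradiction. So $k_3=0$, hence $k_2=0$, and then
$k_0=k_1=0$. This proves the claim. Each term of (\ref{E1}) and (\ref{E3}) must
therefore vanish separately, which gives (\ref{triv}).

Suppose now that $u\equiv0$. By (\ref{E3}), $\dot a\,b+w\na A$ does not depend on
$t$. If $A$ is constant, this forces $b=0$, and (\ref{E1}) gives (\ref{triv}) again.

If $A$ is not constant, then $w=c_0+c_1\dot a$ for some constants. Replacing $s$ by
$s+c_1$ in (\ref{data}), we may assume that $w=c_0$. Then $b=0$, and (\ref{E1}) reads
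$$
s\,\na^2_{p,p}A=\dot a\;p\cdot\Phi p .
$$
The functions $s$ and $\dot a$ are linearly independent. Indeed, $\dot a=ms$ would
give $0=\dot w=-3ms/a^2$, hence $m=0$ and $\dot a\equiv0$. So $\na\na A=0$ and
$\Phi$ is antisymmetric. Now (\ref{E3}) gives $w=0$, and (\ref{E2}) says that
$\Phi$ is a Killing-Yano tensor of $\Sigma$.

Since $\pa_t(s/a)=w/a^2=0$, the function $s$ is a constant multiple of $a$. Hence
$a^2\dot a$ is a non-zero constant, and we can normalize to $a=t^{1/3}$,
$s=3t^{1/3}$. Conversely, these data solve (\ref{E1}) and (\ref{E2}). Inserting
them in (\ref{data}), we obtain the following result.

\result{A}{Let $n\geq3$ and $\ddot a\not\equiv0$. The metric (\ref{metric}) has a
proper $f$-symbol if and only if $a=t^{1/3}$, up to normalization, and $\Sigma$
carries a non-constant function $A$ with $\na\na A=0$. Its $f$-symbols are then the
sums of a Killing-Yano tensor and a tensor
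\begin{equation}\label{fA}
f^{(A)}_{\mu\nu}=A\,g_{\mu\nu}+3t\,\pa_\mu A\,\pa_\nu t,\qquad \na\na A=0 .
\end{equation}}

\subsection*{Linear scale factors}

If $\ddot a\equiv0$, we may take $a=1$ or $a=t$. For $a=1$ we have $s=t$ and $w=1$.
Eqs.~(\ref{E1}) and (\ref{E2}) then say that $b+u$ is a Killing vector of $\Sigma$,
that $\Phi+A\gamma$ is an $f$-symbol of $\Sigma$, and that
\begin{equation}\label{static}
\na\na A=0,\qquad \na^2_{p,p}u=0 .
\end{equation}
When $A$ is constant and $u$ is parallel, (\ref{data}) takes the form
\begin{equation}\label{prod}
f=\tilde f+\xi\otimes dt+dt\otimes u+c_0\,dt\otimes dt,
\end{equation}
with $\tilde f$ an $f$-symbol of $\Sigma$, $\xi$ a Killing vector of $\Sigma$ and
$c_0$ a constant.

For $a=t$ we have $s=-1/t$ and $w=2/t$, and the equations split into
\begin{align}
p\cdot\na_pb&=-p\cdot\Phi p, & (\na_p\Phi)p&=-(b\cdot p)p,\label{cone1}\\
\na^2_{p,p}A&=-2p\cdot\na_pu, & \na^2_{p,p}u&=-2(\na_pA)p+p^2u-(u\cdot p)p .\label{cone2}
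\end{align}

Let $\Sigma$ be closed. If $a=t$, then along a unit speed geodesic of $\Sigma$ we
have $(b\cdot p)''=b\cdot p$ and $(\na_pA)''=4\na_pA$. Both functions are bounded
on the whole line, so they vanish, and (\ref{triv}) follows. If $a=1$, then $A$ and
$u$ are bounded and affine along geodesics, so $A$ is constant and $u$ is parallel.
The function $A$ in (A) must likewise be constant. We conclude:

\result{B}{Let $n\geq3$ and let $\Sigma$ be closed. The metric (\ref{metric}) has a
proper $f$-symbol if and only if $a$ is constant. Its $f$-symbols are then the
tensors (\ref{prod}) with $u$ parallel.}

\section{$f$-symbols in Robertson-Walker space-times}\label{sec-rw}

Let $\Sigma$ now be simply connected, not necessarily complete, and of constant
curvature $k$. We begin with $n\geq3$. A non-constant $A$ with $\na\na A=0$ exists
only for $k=0$, where it is an affine function of the Cartesian coordinates $x^i$.
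So (A) settles the case $\ddot a\not\equiv0$. The cases $a=1$, $k=0$ and $a=t$,
$k=-1$ are flat. Two cases remain.

\medskip\noindent{\em The case $a=1$, $k\neq0$.}
By (\ref{static}), $A$ is constant and $\na_iu_j$ is an $f$-symbol of $\Sigma$.
By Sec.~\ref{sec-int} it is not proper, so $\na_i\na_ju_l$ is totally
antisymmetric. It then vanishes, because $\na_{[i}\na_ju_{l]}=0$, and the Ricci
identity gives $u=0$. The tensor $\tilde f$ in (\ref{prod}) is not proper either.
Since $\gamma=g+dt\otimes dt$, the general solution is
\begin{equation}\label{einstein}
f=B+c_0\,g+\xi\otimes dt .
\end{equation}
Here $B$ is a Killing-Yano tensor of $\Sigma$, and $\xi$ is any constant combination
of $\pa_t$ and the $\binom n2$ Killing vectors of $\Sigma$. The three solutions of
\cite{PT} correspond to three of the seven independent choices of $\xi$ for $n=4$.

\medskip\noindent{\em The case $a=t$, $k\neq-1$.}
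Put $e=\pa_t$ and let $\pi$ be the projection orthogonal to $e$. For all $X,Y$ we
have $R(X,Y)=\kappa\,\pi X\wedge\pi Y$ with $\kappa=(k+1)/t^2\neq0$, and
$D_Xe=\pi X/t$. Take $X=(0,x)$ and $Y=(0,y)$, with $x,y$ orthonormal for $\gamma$.
Then $R_X=(\kappa/t)\,e\wedge Y$ and $R_Y=(\kappa/t)\,X\wedge e$, and (\ref{int})
becomes
$$
3t\,(X\wedge Y)N(X,Y)=f(X,e)X+f(Y,e)Y-\left[f(X,X)+f(Y,Y)\right]e+2fe .
$$
From (\ref{data}),
\begin{gather*}
f(e,e)=-A,\qquad f(e,X)=u\cdot x,\qquad f(X,e)=-(tb+\na A+u)\cdot x,\\
f(X,X)=t\,x\cdot\Phi x+x\cdot\na_xu+A .
\end{gather*}
The scalar products of the condition with $e$ and $X$ are therefore
\begin{equation}\label{cone3}
f(X,X)+f(Y,Y)=2A,\qquad 3t\,(D_XS)(Y,Y)=(u-tb-\na A)\cdot x .
\end{equation}
Extend $x,y$ by parallel transport along the geodesic of $\Sigma$ tangent to $x$,
so that $D_XY=0$. The first of these relations, with (\ref{cone1}) and
(\ref{cone2}), gives
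$$
t\,(D_XS)(Y,Y)=\na_x\left[2A-f(X,X)\right]=(tb+3\na A)\cdot x .
$$
Comparing with the second, we find $4tb+10\na A=u$ for all $t$. So $b=0$ and
$u=10\na A$. The first equation in (\ref{cone2}) now gives $\na\na A=0$, so
$\na u=0$. The scalar product of the second with $p$ gives $\na A=0$. Finally
$\Phi$ is antisymmetric by (\ref{cone1}). Thus there are no proper $f$-symbols.

\medskip
It remains to count the Killing-Yano tensors, as was done for $n=4$ in
\cite{AEOV,HY}. For them $A=0$, $b=0$ and $u$ is a Killing vector, so
$\na^2_{p,p}u=-k(p^2u-(u\cdot p)p)$. If $u\not\equiv0$, then (\ref{E2}) makes
$h-ks$ constant. This means $a\ddot a=\dot a^2+k$, which is the condition for $g$
to have constant curvature. Otherwise $u=0$, and the Killing-Yano tensors are the
purely spatial ones, $Bv=(0,\Phi p)$, with $\Phi$ a Killing-Yano tensor of
$\Sigma$. A simply connected $m$-dimensional space of constant curvature has
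$\binom{m+1}3$ independent Killing-Yano two-forms \cite{HY}. We arrive at the
classification.

\result{C}{For $n\geq3$, the $f$-symbols of a Robertson-Walker space-time are
spanned by the metric, the Killing-Yano tensors and the further solutions in the
table. The last two columns give the dimension of the space of all $f$-symbols.}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcc}
\hline
space-time & further solutions & any $n$ & $n=4$\\
\hline
flat & eq.~(\ref{flat}) & $n^2(n+1)/2$ & 40\\
$a$ constant, $k\neq0$ & $\xi\otimes dt$ & $\binom{n+1}3+2$ & 12\\
constant curvature $\neq0$ & none & $\binom{n+1}3+1$ & 11\\
$a=t^{1/3}$, $k=0$ & $x^ig+3t\,dx^i\otimes dt$ & $\binom n3+n$ & 8\\
all others & none & $\binom n3+1$ & 5\\
\hline
\end{tabular}
\end{center}

\subsection*{Two dimensions}

Let $\Sigma$ be the real line. In conformal time $\eta$ we have
$g=-\lambda(\eta)\,dz_+dz_-$, with $z_\pm=\eta\pm x$ and $\lambda=a^2$. The
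projections $\pi_\pm$ on the two null directions are parallel. So $f$ is an
$f$-symbol if and only if $\pi_+f$ and $\pi_-f$ are. The reflection $x\to-x$
exchanges the two problems.

Write $\pi_+fv=(\mu v^++\nu v^-)\pa_+$. The only Christoffel symbols are
$\Gamma^\pm_{\pm\pm}=\pa_\pm\ln\lambda$, and (\ref{f}) becomes
$$
\pa_+\mu=0,\qquad \pa_-(\nu/\lambda)=0,\qquad
\pa_-\mu+\lambda^{-1}\pa_+(\lambda\nu)=0 .
$$
Thus $\nu=\lambda\,G(z_+)$ and $\mu=\mu(z_-)$, with $\mu'=-\lambda G'-\lambda'G$.
The last equation determines $\mu$ up to a constant, and is solvable exactly when
its right side is annihilated by $\pa_+$:
$$
G\lambda''+3G'\lambda'+2G''\lambda=0 .
$$
Here $z_+$ and $\eta$ are independent variables. If $g$ is not flat, $\lambda$ and
$\lambda'$ are linearly independent. There is then, up to scale, at most one linear
relation among $\lambda'',\lambda',\lambda$, and it involves $\lambda''$. So a
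non-zero $G$ is a multiple of $e^{-mz_+}$, with $m$ fixed by $\lambda$, and
$\lambda''-3m\lambda'+2m^2\lambda=0$. This proves:

\result{D}{For $n=2$, a non-flat Robertson-Walker metric has proper $f$-symbols if
and only if
\begin{equation}\label{darboux}
a^2=c_0+c_1\eta\qquad\mbox{or}\qquad a^2=c_1e^{m\eta}+c_2e^{2m\eta},
\end{equation}
with $c_1,c_2,m\neq0$. The space of $f$-symbols has dimension four in these cases
and two otherwise.}

The metrics (\ref{darboux}) are Lorentzian forms of the Darboux spaces of types I
and III \cite{KKMW}.

\section{$f$-symbols in conformally flat perfect fluids}\label{sec-fluid}

We now drop spatial homogeneity. Let $g$ be conformally flat, with $n\geq4$. Then
$R(X,Y)=PX\wedge Y+X\wedge PY$, where $P$ is the Schouten tensor. With
$C_{XY}=(D_XP)Y$, the tensor $\ip{C_{XY}}Z$ is totally symmetric, and
$$
R_X=C_{XX}\wedge Y+X\wedge C_{XY},\qquad R_Y=C_{XY}\wedge Y+X\wedge C_{YY}.
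$$
For a perfect fluid with unit velocity $e$ we have
$$
P=\tfrac12\kappa\,g+\rho\;e\otimes e .
$$
The function $\rho$ is proportional to the sum of energy density and pressure, and
we assume $\rho\neq0$. For $n=4$ these are the Stephani universes and the
generalized interior Schwarzschild solutions \cite{Exact}.

Let $q=D_ee$ be the acceleration and put $q_Y=\ip qY$. For vectors $X,Y$ which are
spatial, that is orthogonal to $e$, the symmetry of $C$ gives
\begin{gather}
X(\kappa)=0,\qquad X(\rho)=-\rho\,q_X,\qquad D_Xe=hX,\qquad
h=-\frac{e(\kappa)}{2\rho},\label{cod}\\
C_{XY}=\rho h\ip XYe,\qquad C_{eY}=-\rho hY+\rho\,q_Ye,\qquad
C_{ee}+\rho q\in{\mathbb R}e .\nonumber
\end{gather}
We work on a connected open set where $q\neq0$, and show that no $f$-symbol is
proper there.

Let $Y$ be a complex spatial null vector. Since $n\geq4$, there is a real spatial
unit vector $x$ orthogonal to $Y$. Put $X=e+x$, so that $X,Y$ span a totally null
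plane. Then $C_{YY}=0$, $C_{XY}=C_{eY}$ and $\ip{C_{XX}}Y=-\rho q_Y$. It follows that
\begin{align*}
RX&=-\rho Y, & R_YX&=\rho q_YY, & R_XX&=-\rho q_YX-\ip{C_{XX}}XY,\\
RY&=0, & R_YY&=0, & R_XY&=\rho q_YY .
\end{align*}
Eq.~(\ref{int}) reduces to
\begin{equation}\label{null}
3RN(X,Y)=R_YfX-R_XfY .
\end{equation}
The operators $R,R_X,R_Y$ are antisymmetric, so the scalar product of (\ref{null})
with $Y$ gives $q_YS(Y,Y)=0$. The complex null cone in dimension $n-1\geq3$ is
irreducible and spans the space, so $q_Y\neq0$ on a dense subset of it. Hence
$S(Y,Y)=0$ on the whole cone, and the spatial part of $S$ is proportional to the
spatial metric. In particular $S(X,Y)=S(e,Y)$.

The scalar product of (\ref{null}) with $X$ now gives
$$
3(D_XS)(Y,Y)=-2q_YS(e,Y).
$$
Extend $Y$ to a spatial null field. Then $D_XY$ is the sum of $q_Ye$ and a spatial
vector orthogonal to $Y$. Differentiating $S(Y,Y)=0$ therefore gives
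$(D_XS)(Y,Y)=-2q_YS(e,Y)$. The two relations force $S(e,Y)=0$, and so
$$
S=Ag+\sigma\,e\otimes e
$$
for some functions $A$ and $\sigma$.

Next take $X=e$ and $Y=q/|q|$. Then $R=(\kappa-\rho)\,e\wedge Y$ and
$R_Y=\rho|q|\,e\wedge Y$, and $R_X$ is also a multiple of $e\wedge Y$. We take the
scalar product of (\ref{int}) with $Y$. The term with $R_X$ is proportional to
$S(e,Y)=0$, and what remains is
$$
3(\kappa-\rho)(D_YS)(e,e)=-\rho|q|\left[S(e,e)+S(Y,Y)\right]=-\rho|q|\sigma .
$$
Since $S$ is a Killing tensor, $(D_YS)(e,e)=-2(D_eS)(e,Y)=2\sigma|q|$. Thus
$$
\sigma\,(6\kappa-5\rho)=0 .
$$
By (\ref{cod}), $Y(6\kappa-5\rho)=5\rho|q|\neq0$, so the second factor cannot
vanish on an open set. Therefore $\sigma=0$, and the Killing equation makes $A$
constant.

By Sec.~\ref{sec-spin}, a proper $f$-symbol can thus exist only if $q\equiv0$. In
that case (\ref{cod}) shows that $e$ is locally the unit normal of a foliation by
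proper time $t$, and that $\kappa,\rho,h$ depend only on $t$. The metric is locally
of the form (\ref{metric}) with $\dot a/a=h$, and the leaves have constant curvature
by the Gauss equation. It is not flat, since $\rho\neq0$. From (C) we obtain:

\result{E}{A conformally flat perfect fluid with $n\geq4$ and $\rho\neq0$ which has
a proper $f$-symbol is locally a Robertson-Walker space-time, either with $a$
constant and $k\neq0$, or with $a=t^{1/3}$ and $k=0$.}

\section{Killing Tensors and Supersymmetries}\label{sec-susy}

\subsection*{The universe $a=t^{1/3}$}

For $n=4$ and $k=0$ this metric solves Einstein's equations with a stiff fluid,
whose pressure equals its energy density. In any dimension $n\geq3$ the $f$-symbols
(\ref{fA}) with $A=x^i$ act by $f_iv=x^iv-3t^{1/3}\Pi_i\,\pa_t$. Pairing them
in (\ref{K}) with $g$ and with each other gives
\begin{align}
K_i&=2Hx^i-3t^{1/3}\,\Pi_t\Pi_i,\label{K1}\\
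K_{ij}&=2Hx^ix^j-3t^{1/3}\,\Pi_t\,(x^i\Pi_j+x^j\Pi_i)-9t^{2/3}\,\Pi_i\Pi_j,\label{K2}
\end{align}
where $2H=-\Pi_t^2+t^{-2/3}\sum_i\Pi_i^2$.

The square of the Riemann tensor is a non-zero multiple of $t^{-4}$, so every
Killing vector has $\xi^t=0$. The coefficient of $\Pi_t^2$ in a reducible Killing
tensor is therefore constant. In $\sum_i c_iK_i+\sum_{i\leq j}c_{ij}K_{ij}$ this
coefficient is $-\sum c_ix^i-\sum c_{ij}x^ix^j$, which is constant only if all the
$c_i$ and $c_{ij}$ vanish. Hence:

\result{F}{The $(n-1)(n+2)/2$ Killing tensors (\ref{K1}), (\ref{K2}) are
irreducible, and linearly independent modulo reducible ones.}

Quadratic integrals are to be expected here on classical grounds. Since $a^2$ is
linear in conformal time, $g$ is the Jacobi metric of a uniform force, like the
first Darboux space \cite{KKMW}. The point of (F) is that they are generated by
$f$-symbols.

We now show that (\ref{c}) has no solution for $f^{(A)}$ when $A$ is not constant,
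for any $\Sigma$ allowed in (A). Normalize $|\na A|=1$. As $\na A$ is parallel,
$\Sigma$ is locally the product of a line, with coordinate $x=A$, and another
manifold. Choose a geodesic in the second factor, with arc length $y$. The
coordinates $t,x,y$ describe a totally geodesic submanifold with metric
$-dt^2+a^2(dx^2+dy^2)$ and frame $e_0=\pa_t$, $e_1=\pa_x/a$, $e_2=\pa_y/a$.

On this submanifold $c$ is a function $\varphi$ times the parallel volume form. So
$(D_Xc)(e_0,e_1,e_2)=X(\varphi)$ for every tangent vector $X$. On the right side of
(\ref{c}), the term $Ag$ of (\ref{fA}) drops out by the first Bianchi identity. The
other term contributes $\pm(3t/a)\ip{R(e_1,e_2)e_1}X$. Since
$R(e_1,e_2)e_1=-h^2e_2$ and $h=1/(3t)$, eq.~(\ref{c}) requires
$$
d\varphi=\pm\frac{dy}{3t}.
$$
The right side is not closed, so $c$ does not exist, even locally. Adding a
Killing-Yano tensor to $f^{(A)}$ does not help, because (\ref{c}) is linear and is
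solvable for Killing-Yano tensors.

\subsection*{The remaining cases}

In flat space (\ref{c}) holds with $c=0$. For $a=1$ the variable
$\psi^0=\psi^\mu\pa_\mu t$ is conserved. So is the generator
$J_\xi=\xi^\mu\Pi_\mu-\frac i2D_a\xi_b\,\psi^a\psi^b$ of each isometry $\xi$ in
(\ref{einstein}), and it commutes with $Q_0$ and $\psi^0$. The product
$Q_\xi=J_\xi\psi^0$ is a supercharge (\ref{Q}) with $f=\xi\otimes dt$, and
$$
\{Q_\xi,Q_\zeta\}=iJ_\xi J_\zeta,\qquad \{Q_0,Q_\xi\}=-i\,\Pi^0J_\xi .
$$

On a space of constant curvature every Killing tensor is a sum of symmetrized
products of Killing vectors \cite{Thompson}. This applies to $g$ in the first and
third rows of the table. In the other rows it applies to the integrals
$\Phi_1p\cdot\Phi_2p$ on $\Sigma$, which are the products (\ref{K}) of two
Killing-Yano tensors. The product of a spatial Killing-Yano tensor with $g$ or with
$\xi\otimes dt$ vanishes, and the remaining products of $g$ and $\xi\otimes dt$ are
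visibly reducible.

For $n=2$ both sides of (\ref{c}) vanish, so every $f$-symbol gives a supercharge.
The metrics (\ref{darboux}) are analytic, and their curvature is not constant, by
Sec.~\ref{sec-int}. Their Killing vectors are thus tangent to the lines of constant
$\eta$, and hence are constant multiples of $\pa_x$. A reducible Killing tensor
then has $K_{++}=K_{--}$. The symmetric part of $\pi_+f$ with $G\neq0$ has
$S_{++}=0$ and $S_{--}\neq0$, so it is irreducible. It is of the Jordan block type
described in \cite{BMP}. Collecting these facts, we have:

\result{G}{For $n\geq3$, a Robertson-Walker space-time has a supercharge (\ref{Q})
with proper $f$ if and only if it is flat or has constant scale factor. In those
cases every $f$-symbol gives a supercharge. For every Robertson-Walker space-time
with $n\geq3$, the Killing tensors in the brackets of the supercharges (\ref{Q})
are reducible. For $n=2$, the metrics (\ref{darboux}) have supercharges whose
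brackets with $Q_0$ contain irreducible Killing tensors.}

\section{Conclusions}\label{sec-concl}

We have found all $f$-symbols of Robertson-Walker space-times, and determined which
of them give supercharges of the form (\ref{Q}). In four dimensions the space of
$f$-symbols has dimension 5, 8, 11, 12 or 40. Among conformally flat perfect fluids
with $\rho\neq0$, proper $f$-symbols occur only in the static universes considered
in \cite{PT} and in the spatially flat stiff fluid universe. In the former they give
supersymmetries with reducible Killing tensors. In the latter they give irreducible
Killing tensors but no supersymmetry, which shows that (\ref{c}) is not a
consequence of (\ref{f}).

For a scale factor linear in $t$ and a general section $\Sigma$, we have only
reduced the problem to equations on $\Sigma$. By (\ref{prod}), that case contains
the classification of $f$-symbols on arbitrary Riemannian manifolds, which we have
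not attempted.

\begin{thebibliography}{99}
\bibitem{Carter} B. Carter, Phys. Rev. {\bf 174} (1968) 1559.
\bibitem{GRH} G. W. Gibbons, R. H. Rietdijk and J. W. van Holten,
{\it SUSY in the sky}, Nucl. Phys. B {\bf 404} (1993) 42, hep-th/9303112.
\bibitem{CV} I. I. Cot\u{a}escu and M. Visinescu, J. Phys. A {\bf 34} (2001) 6459,
hep-th/0105201.
\bibitem{CH} C. D. Collinson and L. Howarth, {\it Generalized Killing tensors},
Gen. Rel. Grav. {\bf 32} (2000) 1767.
\bibitem{AKKM} C. Arias, D. Kop\v{c}an, D. Kubiz\v{n}\'ak and M. Mili\v{c}ka,
{\it On generalized (conformal) Killing tensors}, arXiv:2607.18871.
\bibitem{Hall} G. S. Hall, Int. J. Theor. Phys. {\bf 26} (1987) 71.
\bibitem{AEOV} \"O. A\c{c}{\i}k, \"U. Ertem, M. \"Onder and A. Ver\c{c}in,
{\it Killing-Yano forms of a class of spherically symmetric space-times II},
arXiv:0803.3328.
\bibitem{HY} T. Houri and Y. Yasui, {\it A simple test for spacetime symmetry},
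arXiv:1410.1023.
\bibitem{PT} F. C. Popa and O. Tintareanu-Mircea,
{\it f-symbols in Robertson-Walker space-times}, gr-qc/0412077.
\bibitem{SZ} P. Somberg and P. Zima,
{\it Killing spinor-valued forms and their integrability conditions},
arXiv:2003.12431.
\bibitem{KKMW} E. G. Kalnins, J. M. Kress, W. Miller Jr. and P. Winternitz,
{\it Superintegrable systems in Darboux spaces}, J. Math. Phys. {\bf 44} (2003) 5811.
\bibitem{Exact} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt,
{\it Exact Solutions of Einstein's Field Equations}, 2nd ed.,
Cambridge University Press (2003), Ch.~37.
\bibitem{Thompson} G. Thompson, {\it Killing tensors in spaces of constant curvature},
J. Math. Phys. {\bf 27} (1986) 2693.
\bibitem{BMP} A. V. Bolsinov, V. S. Matveev and G. Pucacco,
{\it Normal forms for pseudo-Riemannian 2-dimensional metrics whose geodesic flows
admit integrals quadratic in momenta}, arXiv:0803.0289.
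\end{thebibliography}

\end{document}
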